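\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathsf M}

\begin{document}

\title[Existence and conformal type of spectral curves]
{Existence and Conformal Type of Spectral Curves for Semisimple Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semisimple cohomological field theory is computed by Eynard--Orantin recursion on a connected spectral curve if and only if its $R$-matrix and vacuum are Gevrey-$1$ series. Neither an Euler field nor a flat unit is needed, and the curve can be taken to be a disc. Near each semisimple point, every Frobenius manifold carries a family of such curves obeying the Rauch variational formula. In the conformal case the family exists over the universal cover of the tame locus. For conformal Frobenius manifolds we also determine exactly when the disc can be replaced by a compact curve, or by any parabolic Riemann surface. This never happens for the quantum cohomology of a projective variety of dimension at least two.
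\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A semisimple cohomological field theory (CohFT) is governed in all genera by a small amount of data. By Givental and Teleman \cite{Gi1,Gi2,Te}, its ancestor correlators are determined by a symplectic matrix series $R(z)$ and a vector series $\upsilon(z)$, the vacuum. Eynard--Orantin topological recursion \cite{EO} starts instead from a spectral curve $(\Sigma,x,y,B)$ and produces differentials $\omega_{g,n}$. Dunin-Barkowski, Orantin, Shadrin and Spitz (DOSS) \cite{DOSS} showed that if the Taylor coefficients of $B$ and $y$ at the zeros of $dx$ match the Givental data, then
\begin{equation}\label{eq:real}
\omega_{g,n}(p_1,\dots,p_n)=\sum_{i_r,k_r}\Big\langle\prod_{r=1}^n\bar\tau_{k_r}(f_{i_r})\Big\rangle_{g,n}\prod_{r=1}^nW^{i_r}_{k_r}(p_r)
\end{equation}
for $n\ge1$ and $2g-2+n>0$, with one-forms $W^i_k$ built from $B$; see also \cite{Ey,Mi1,XZ1}. This statement is local. It does not say whether the germs lie on one connected surface, or what that surface can be.

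Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin obtained compact spectral curves from Dubrovin's superpotential under additional assumptions \cite{DNOPS1}, and for Hurwitz Frobenius manifolds \cite{DNOPS2}. Milanov \cite{Mi2} proved that only the latter arise from the recursion on compact Hurwitz covers. The closest result to ours is due to Xiong and Zhou \cite{XZ2}: every semisimple point of a conformal Frobenius manifold with flat unit has a spectral curve on a simply connected domain. They ask whether the Euler field and the flat unit can be dropped, and whether the curves fit into families. They also leave open whether $\mathbb P^n$, $n\ge2$, has a compact spectral curve. We answer these three questions.

\medskip
\noindent\textit{Main results.}
A series $\sum a_kz^k$ is \emph{Gevrey} if $|a_k|\le C^{k+1}k!$ for some $C$. A \emph{disc curve} is a spectral curve whose surface is biholomorphic to a disc and on which $x$ and $y$ are holomorphic functions. We write $a_1,\dots,a_N$ for the zeros of $dx$, and $\Xi^i_0$ for the one-form obtained by evaluating $B$ at $a_i$; see Section~\ref{sec:background}.

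\begin{theorem}\label{thm:A}
For a semisimple CohFT with data $(R,\upsilon)$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some spectral curve, connected or not, realizes the theory in the sense of \eqref{eq:real}.
\item[(ii)] The series $R$ and $\upsilon$ are Gevrey.
\item[(iii)] For every $u\in\C^N$, the theory is realized by a disc curve with $x(a_i)=u_i$.
\end{enumerate}
If the $u_i$ are distinct, the curve in {\rm(iii)} can be chosen so that $W^i_{k+1}=-d(W^i_k/dx)$ and
\begin{equation}\label{eq:transl}
(\partial_{x_1}+\partial_{x_2})\frac{B(p,q)}{dx_1dx_2}=-\sum_{i=1}^N\frac{\Xi_0^i(p)}{dx_1}\frac{\Xi^i_0(q)}{dx_2},\qquad x_1=x(p),\quad x_2=x(q).
\end{equation}
\end{theorem}

Identity \eqref{eq:transl} is the full compatibility condition satisfied by the Bergman kernel of a compact Hurwitz cover. In \cite{XZ2} it is obtained globally only when a simultaneously normalized period exists. Condition (ii) can fail, even with a flat unit: take $N=1$ and $R=\exp\sum_{k\geq1} (k!)^3z^{2k-1}$. However, it places no restriction on the underlying holomorphic Frobenius manifold.

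\begin{theorem}\label{thm:B}
Let $v_0$ be a semisimple point of a connected Frobenius manifold $M$. No Euler field is assumed, and the unit need not be flat.
\begin{enumerate}
\item[(a)] The vacuum is Gevrey, and there is a calibration $R$ which is Gevrey at $v_0$.
\item[(b)] Fix such a calibration, and choose the additive constants in the canonical coordinates so that the $u_i(v_0)$ are distinct. Near $v_0$ there is a holomorphic family of disc curves with $x(a_i)=u_i(v)$ which realizes the theory at every point $v$. It satisfies \eqref{eq:transl} and, at fixed $x$,
\begin{equation}\label{eq:rauch}
\partial_{u_k}B(p,q)=\Xi^k_0(p)\,\Xi^k_0(q),\qquad \partial_{u_k}dy=h_k\,\Xi^k_0,
\end{equation}
where $h_k$ are the components of the unit in the normalized canonical frame.
\item[(c)] If $M$ is conformal with flat unit and $R$ is homogeneous, such a family exists over the whole universal cover of the tame semisimple locus.
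\end{enumerate}
\end{theorem}

It remains to ask whether the disc can be improved. We call a connected Riemann surface \emph{parabolic} if it has no Green function. This class contains $\C$ and all smooth connected compact or affine algebraic curves. In the next two theorems $x$ may be multivalued, $y$ need only be defined near the $a_i$, and no growth condition is imposed at the ends of $\Sigma$.

At a semisimple point of a conformal Frobenius manifold, let $J_1,\dots,J_N$ be the normalized periods of the second structure equation. Let $G$ be their Gram matrix, scaled so that $G_{ii}=2$; it is the symmetrized Stokes matrix \cite{Du}. We call $G$ \emph{graphic} if it is the Gram matrix of $N$ roots which span a root system of type $A$.

\begin{theorem}\label{thm:C}
Consider the theory at a semisimple point, tame or not, of a conformal Frobenius manifold with flat unit.
\begin{enumerate}
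\item[(a)] It has a parabolic spectral curve if and only if $G$ is graphic and $\sum\lambda_iJ_i$ is independent of $x$ whenever $G\lambda=0$. In that case the curve can be taken to be a finite branched cover of the $x$-plane.
\item[(b)] It has a compact connected spectral curve if and only if $G$ is graphic and the $J_i$ are bounded as $x\to+\infty$.
\item[(c)] On every parabolic spectral curve of the theory, $dx$ has a single-valued primitive with $x(a_i)=u_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:D}
Let $X$ be a smooth connected projective variety with $\dim X\ge2$, and let $v$ be a semisimple point in the domain of convergence of its even quantum cohomology. Then the theory at $v$ has no parabolic spectral curve. In particular, no connected compact or affine algebraic curve realizes it.
\end{theorem}

A simply connected spectral curve of $\mathbb P^n$, $n\ge2$, is therefore necessarily a disc. The bound on the dimension is sharp, since $\mathbb P^1$ has a rational spectral curve \cite{DOSS}.

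Several ingredients come from earlier work. The use of Cauchy integrals, the period kernel \eqref{eq:M} and the auxiliary polynomial of Appendix~\ref{app} are taken from \cite{XZ2}. The Gevrey condition corresponds to the boundedness condition for local spectral curves in \cite{BEG}. That the pole of the propagator of two periods records their pairing is familiar from singularity theory \cite{BM,Mi1}. The monodromy data of Hurwitz Frobenius manifolds were computed in \cite{Sh,KS}.

Section~\ref{sec:background} fixes conventions and proves a converse to the DOSS correspondence. Sections~\ref{sec:construction}, \ref{sec:families}, \ref{sec:parabolic} and \ref{sec:varieties} prove Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D}, respectively. Section~\ref{sec:outlook} lists what remains open, and Appendix~\ref{app} deals with coincident critical values.

\section{Background: CohFTs, Frobenius manifolds and topological recursion}\label{sec:background}

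\subsection{Givental--Teleman reconstruction}
Vectors are written in the normalized canonical frame $f_1,\dots,f_N$. The metric is then $a\cdot b=a^Tb$, and the unit $e$ is a column $h$ with nonzero entries. Let $V(z,w)=\sum V_{kl}z^kw^l$ be a matrix series with $V_{kl}^T=V_{lk}$, and let $\hat y(z)=\sum\hat y_mz^m$ with $\hat y_0=h$. Put $\partial_{k,i}=\partial/\partial t^i_k$ and define $F[V,\hat y]=\sum_g\hbar^gF_g(\mathbf t)$, up to a constant, by
\[
e^{F[V,\hat y]/\hbar}=\exp\Big(\frac\hbar2\sum V^{ij}_{kl}\partial_{k,i}\partial_{l,j}-\sum_{m\ge1,\,i}\hat y^i_m\partial_{m+1,i}\Big)\prod_{i=1}^NZ_{\rm WK}\big(\hbar/h_i^2,\mathbf t^i/h_i\big),
\]
where $Z_{\rm WK}$ is the Witten--Kontsevich partition function.

A \emph{theory} is a pair $R=\Id+O(z)$, $\upsilon=h+O(z)$ with $R(z)R(-z)^T=\Id$. Its ancestor correlators are the derivatives at $\mathbf t=0$ of
\[
F[V^R,R^{-1}\upsilon](R^{-1}\mathbf t),\qquad V^R(z,w)=\frac{\Id-R(-z)^TR(-w)}{z+w},\qquad \mathbf t=\sum t_kz^k.
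\]
By \cite{Te}, the ancestor correlators of every semisimple CohFT have this form. A flat unit corresponds to $\upsilon=h$.

\subsection{Frobenius manifolds}
A Frobenius manifold is a complex manifold with a flat holomorphic metric and a commutative, associative, unital product $\circ$ on its tangent bundle, such that the metric is invariant and $\nabla-z^{-1}\circ$ is flat for all $z\neq0$. Near a semisimple point there are canonical coordinates $u_i$, unique up to order and additive constants. Put $U=\operatorname{diag}(u_i)$, $\partial_k=\partial/\partial u_k$ and $E_k=\partial_kU$. In the normalized frame, $\nabla=d+\Gamma$ with $\Gamma=\sum\Gamma_kdu_k$ skew-symmetric.

A \emph{calibration} is a symplectic solution of
\begin{equation}\label{eq:cal}
[dU,R_{m+1}]=dR_m+\Gamma R_m,\qquad R_0=\Id .
\end{equation}
Calibrations exist locally \cite{Gi1}; flatness of the unit plays no role in this. The case $m=0$ gives $\Gamma_k=[E_k,R_1]$, so $\sum\Gamma_k=0$. The theory at $v$ is $(R(v),\upsilon(v))$, where, as in \cite[Section~7]{Te}, the vacuum is
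\begin{equation}\label{eq:vac}
\upsilon=\sum_{m\ge0}z^m\nabla_e^m e=\sum_{m\ge0}z^m(\partial_1+\dots+\partial_N)^mh .
\end{equation}

In the conformal case the $u_i$ are the eigenvalues of multiplication by the Euler field $E$, and a point is \emph{tame} if they are distinct. The grading operator $\theta=\nabla E-(1-d/2)\Id$, where $d$ is the charge, is parallel and has a skew-symmetric matrix $\Theta$. The \emph{homogeneous} calibration satisfies
\begin{equation}\label{eq:hom}
[U,R_{m+1}]=(\Theta-m)R_m .
\end{equation}
It is holomorphic at all semisimple points; see \cite{Te} or \cite[Appendix~A]{XZ2}.

\subsection{Topological recursion and the DOSS correspondence}
A \emph{spectral curve} consists of a Riemann surface $\Sigma$ and the following data:
\begin{itemize}
\item a meromorphic one-form $dx$, not necessarily exact, with exactly $N$ zeros $a_i$, all simple;
\item a holomorphic germ $y$ at each $a_i$, with $dy(a_i)\ne0$;
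\item a symmetric bidifferential $B$ whose only singularity is a double pole of biresidue $1$ on the diagonal.
\end{itemize}
Near $a_i$ choose a coordinate $s_i$ vanishing at $a_i$ with $dx=s_i\,ds_i$. The words \emph{odd} and \emph{even} refer to $\sigma_i\colon s_i\mapsto-s_i$, and a prime denotes $\partial_x$. The $\omega_{g,n}$ are defined by the recursion of \cite{EO} with kernel $-\int_{\sigma_iq}^qB(p,\cdot)\big/\big(2(y(q)-y(\sigma_iq))dx(q)\big)$.

Expand $y=\sum y^i_ks_i^k$ and $B=\big(\delta_{ij}(s-t)^{-2}+\sum B^{ij}_{kl}s^kt^l\big)ds\,dt$, where $s=s_i(p)$ and $t=s_j(q)$. Set
\begin{gather*}
\hat y^i_m=(2m+1)!!\,y^i_{2m+1},\qquad (V^B)^{ij}_{kl}=(2k-1)!!(2l-1)!!\,B^{ij}_{2k,2l},\\
\Xi^i_k(q)=(2k-1)!!\,[s_i^{2k}]\frac{B(s_i,q)}{ds_i}.
\end{gather*}

\begin{theorem}[\cite{DOSS,Ey}; see \cite{XZ1} for these conventions]\label{thm:DOSS}
For every spectral curve and all stable $(g,n)$ with $n\ge1$,
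\[
\omega_{g,n}=\sum\big(\partial_{k_1,i_1}\cdots\partial_{k_n,i_n}F_g[V^B,\hat y]\big)(0)\prod_r\Xi^{i_r}_{k_r}(p_r).
\]
\end{theorem}

Write $\Xi(z)=\sum\Xi_kz^k$ and $W(z)=\sum W_kz^k$. The curve \emph{realizes} $(R,\upsilon)$ if, for suitable labels and signs of the $s_i$, formula \eqref{eq:real} holds with $W=P\Xi$ for some matrix series $P=\Id+O(z)$. We allow every $P$ so that our negative results do not depend on a convention. In \cite{XZ2} one takes $P=R$. The forms used in \cite{DOSS} have the same principal parts as $P\Xi$ for a suitable $P$. Since principal parts determine the coefficients in \eqref{eq:real}, that convention is covered too.

\begin{proposition}\label{prop:converse}
A spectral curve realizes $(R,\upsilon)$ if and only if $V^B=V^R$ and $\hat y=R^{-1}\upsilon$. In that case $P=R$.
\end{proposition}

\begin{proof}
The $\Xi^i_k$ are linearly independent. By Theorem~\ref{thm:DOSS}, realization therefore means
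\[
F[V^B,\hat y](\mathbf t)=F[V^R,R^{-1}\upsilon](Q\mathbf t),\qquad Q=R^{-1}P .
\]
Sufficiency is now clear. Conversely, the cubic terms of genus zero give $\hat y_0=h$. Give $V_{kl}$ weight $k+l+1$, and give $\hat y_m$ and $Q_m$ weight $m$. On each side, the coefficient of $\hbar^gt_{k_1}\cdots t_{k_n}$ is a homogeneous polynomial of weight $3g-3+n-\sum k_r$ in these quantities.

Suppose that the data agree and $Q_m=0$ in all weights $0<m<d$. Let $\dot V,\dot y$ be the differences, left minus right, in weight $d$. With $F=F[0,h]$, the weight $d$ part of the identity is
\begin{equation}\label{eq:lin}
\frac12\sum\dot V^{ij}_{kl}\big(\hbar\,\partial_{k,i}\partial_{l,j}F+\partial_{k,i}F\,\partial_{l,j}F\big)-\sum\dot y^i\partial_{d+1,i}F-\sum(Q_d)_{ij}t^j_k\partial_{k+d,i}F=\text{const},
\end{equation}
where $k+l=d-1$ in the first sum. At the point $t^i_0=h_i\tau_i$, $t_1=t_2=\dots=0$, the string equation gives
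\[
\partial_{k,i}F_0=\frac{h_i\tau_i^{k+2}}{(k+2)!},\qquad \partial_{m,j}\partial_{k,i}F_0=\frac{\delta_{ij}\,\tau_j^{k+m+1}}{k!\,m!\,(k+m+1)}.
\]
Applying $m!\,\partial_{m,j}$ to the genus-zero part of \eqref{eq:lin}, we get for all $m\ge0$
\begin{multline*}
\sum_{i,k}\frac{\dot V^{ji}_{kl}h_i\tau_i^{l+2}\tau_j^{k+m+1}}{k!(l+2)!(k+m+1)}-\frac{\dot y^j\tau_j^{d+m+2}}{(d+1)!(d+m+2)}\\
=\sum_i\frac{(Q_d)_{ji}h_i\tau_i\tau_j^{d+m+1}}{d!(d+m+1)}+\sum_i\frac{(Q_d)_{ij}h_i\tau_i^{d+m+2}}{(m+1)\cdots(m+d+2)}.
\end{multline*}
Setting $\tau_j=0$ shows that $Q_d=\operatorname{diag}(q_j)$. After division by $\tau_j^m$, both sides are rational in $m$. Their residues at $m=-1,\dots,-d-2$ give
\[
\dot V^{ij}_{kl}=(-1)^k\delta_{ij}q_j,\qquad (1+(-1)^d)q_j=0,\qquad \dot y^j=(-1)^dh_jq_j .
\]
For even $d$ everything vanishes. For $d=2g-1$, Mumford's formula \cite[Section~1]{FP} identifies the left side of \eqref{eq:lin}. It is a nonzero multiple of $\sum_jq_j$ times the generating function, in the variables $\mathbf t^j$, of $\psi$-integrals with one insertion of $\operatorname{ch}_{2g-1}$ of the Hodge bundle. On $\overline{\mathcal M}_{g,1}$ this class is a nonzero multiple of $\lambda_g\lambda_{g-1}$, and $\int\psi^{g-1}\lambda_g\lambda_{g-1}\neq0$ by Faber's evaluation; see \cite{GP}. Hence $q_j=0$, and the induction on $d$ continues.
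\end{proof}

\section{Construction of the spectral curve}\label{sec:construction}

Since $V^R_{0l}=(-1)^lR_{l+1}$, Proposition~\ref{prop:converse} and the Cauchy estimates for $B$ and $y$ show that $R$ and $R^{-1}\upsilon$ are Gevrey for any realized theory. Gevrey series form an algebra, so (i) implies (ii) in Theorem~\ref{thm:A}. Clearly (iii) implies (i). We now assume (ii) and construct the curve for distinct $u_i$.

\subsection{The local data}
Write $x=u_i+s_i^2/2$ and $\D=\partial_{x_1}+\partial_{x_2}$. Put $\phi_m(s)=s^{2m-1}/(2m-1)!!$ for $m\ge0$, and extend the relation $\phi_m'=\phi_{m-1}$ to all integers $m$. Define
\begin{gather*}
J_i=\sum_{m\ge0}(-1)^mR_mf_i\,\phi_m(s_i),\qquad Y_i=\sum_{m\ge0}[z^m](R^{-1}\upsilon)_i\,\phi_{m+1}(s_i),\\
b_{ij}(s,t)=\frac{\delta_{ij}}{st(s+t)^2}+\sum_{k,l\ge0}(V^R)^{ij}_{kl}\phi_k(s)\phi_l(t),\qquad \beta_{ij}=b_{ij}+\frac{\delta_{ij}}{2(x_1-x_2)^2}.
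\end{gather*}
These series converge near $0$. For $b_{ij}$, note that $V^R_{kl}$ is a signed sum of $k+1$ products $R_a^TR_b$ with $a+b=k+l+1$, so that $|V^R_{kl}|\le C^{k+l+1}k!\,l!$. For $i=j$ we have
\begin{equation}\label{eq:partial}
\frac1{(x_1-x_2)^2}=\frac1{st(s-t)^2}-\frac1{st(s+t)^2}.
\end{equation}
Thus $\beta_{ij}$ is odd in $s$ and in $t$. By Proposition~\ref{prop:converse}, \emph{a curve realizes $(R,\upsilon)$ exactly when $y$ has odd part $Y_i$ at $a_i$ and $B/dx_1dx_2$ has odd--odd part $\beta_{ij}$ at $(a_i,a_j)$}.

\begin{lemma}\label{lem:local}
We have $\D b_{ij}=\D\beta_{ij}=-J_i'(s)\cdot J_j'(t)$. Moreover, $\beta_{ij}$ is the only meromorphic germ which is odd in $s$ and solves this equation.
\end{lemma}

\begin{proof}
The identity $R(-z)^TR(-w)=\Id-(z+w)V^R$ gives
\[
J_i'(s)\cdot J_j'(t)=\frac{\delta_{ij}}{s^3t^3}-\sum (V^R)^{ij}_{kl}\big(\phi_k(s)\phi_{l-1}(t)+\phi_{k-1}(s)\phi_l(t)\big).
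\]
Since $\D\big(1/st(s+t)^2\big)=-s^{-3}t^{-3}$, the equation follows. A germ killed by $\D$ is locally constant on the curves $s^2-t^2=\text{const}$. In a bidisc $|s\pm t|<\epsilon$ these curves are connected and invariant under $s\mapsto-s$. Such a germ is therefore even in $s$, which gives uniqueness.
\end{proof}

\subsection{The surface and the function $y$}\label{subsec:comb}
We assume that the $\im u_i$ are distinct. In general one rotates all rays, half-planes and semicircles below by a fixed angle. Fix $\Lambda>2+\max\re u_i$. Choose $0<\delta<1$ such that $2\delta<|\im(u_i-u_j)|$ for $i\ne j$ and the series above converge for $|s|^2,|t|^2\le4\delta$. Consider the comb
\[
\Pi_\delta=\{\re x>\Lambda-\delta\}\cup\bigcup_i\{\re(x-u_i)>0,\ |\im(x-u_i)|<\delta\}.
\]
It is stable under positive translations. Lift it to the smooth curve $\{s_i^2=2(x-u_i),\ 1\le i\le N\}\subset\C^{N+1}$ by requiring $\re s_i>0$ for all $i$. In this curve put
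\[
D_{i,\delta}=\{|x-u_i|<\delta,\ \re s_j>0\text{ for }j\ne i\},\qquad \Sigma_\delta=\Pi_\delta\cup\bigcup_iD_{i,\delta}.
\]
Each $D_{i,\delta}$ is a disc with coordinate $s_i$, and it meets $\Pi_\delta$ in a sector. Hence $\Sigma_\delta$ is simply connected. It is biholomorphic to a disc because $x$ omits an open set. The zeros of $dx$ are the centres $a_i$ of the $D_{i,\delta}$, and $x(p)=x(q)$ only if $q=p$ or $q=\sigma_ip$ for some $i$.

Let $C$ be the left half of the circle $|\sigma|^2=2\delta$, oriented counterclockwise. For an odd function $Y$, holomorphic on the closed disc bounded by this circle, set
\[
\mathcal CY(s)=\frac1{\pi\ii}\int_C\frac{Y(\sigma)\,d\sigma}{\sigma-s}.
\]
This function is holomorphic off $C$ and vanishes at $s=\infty$. The substitution $\sigma\mapsto-\sigma$ turns $-\mathcal CY(-s)$ into the integral over the other half of the circle. By Cauchy's formula, the odd part of $\mathcal CY$ is therefore $Y$. The function $\mathcal CY(s_i)$ is holomorphic on $\Sigma_\delta$, and it is even on $D_{j,\delta}$ for $j\ne i$. Put
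\begin{equation}\label{eq:yJ}
y=\sum_i\mathcal CY_i(s_i),\qquad J=\sum_i\Big(\frac{f_i}{s_i}+\mathcal C\Big[J_i-\frac{f_i}{s}\Big](s_i)\Big).
\end{equation}
Then $y$ has the required odd parts. The function $J$ is \emph{adapted}, by which we mean:
\begin{itemize}
\item $J$ is holomorphic on $\Sigma_\delta\setminus\{a_1,\dots,a_N\}$;
\item on $D_{i,\delta}$ we have $J=J_i+H_i(x)$ with $H_i$ holomorphic;
\item $J'=O(|x|^{-3/2})$ as $x\to\infty$.
\end{itemize}

\subsection{The bidifferential}
We solve \eqref{eq:transl} by integrating along the translation flow.

\begin{proposition}\label{prop:B}
Let $J$ be adapted on $\Sigma_\delta$ and let $\epsilon=\delta/100$. Then
\begin{equation}\label{eq:B}
B=\Big(\frac1{(x_1-x_2)^2}+\int_0^\infty J'(x_1+\tau)\cdot J'(x_2+\tau)\,d\tau\Big)dx_1dx_2
\end{equation}
extends from $\Pi_\epsilon^2$ to a symmetric bidifferential on $\Sigma_\epsilon^2$ whose only pole is the normalized diagonal one. The odd--odd parts of $B/dx_1dx_2$ are the $\beta_{ij}$, and $\D(B/dx_1dx_2)=-J'(p)\cdot J'(q)$.
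\end{proposition}

\begin{proof}
The integral $I(x_1,x_2)$ is symmetric and holomorphic on $\Pi_\delta^2$, and $\D I=-J'\cdot J'$. To continue it we write $I(x_1,x_2)=I(x_1+\ell,x_2+\ell)+\int_0^\ell$ for a suitable $\ell>0$. Suppose that $f$ has at most a simple pole at $a_i$ and that $g$ is holomorphic. With $x_1=u_i+s^2/2$,
\begin{equation}\label{eq:sub}
\int_0^\ell f'(x_1+\tau)\cdot g(x_2+\tau)\,d\tau=\int_s^{\sqrt{s^2+2\ell}}\partial_\sigma f(\sigma)\cdot g\Big(x_2+\frac{\sigma^2-s^2}2\Big)d\sigma .
\end{equation}
The second factor is even in $\sigma$, so the integrand has at most a double pole, with no residue, at $\sigma=0$. Hence $s$ times \eqref{eq:sub} is holomorphic in $(s,x_2)$ for $|s|^2<2\ell$, as long as the arguments stay in the domains of $f$ and $g$.

First let $p\in D_{i,\epsilon}$, and let $x_2\in\Pi_\epsilon$ satisfy $|x_2-u_j|\ge5\epsilon$ for all $j$. The closed disc of radius $4\epsilon$ about $x_2$ lies in $\Pi_\delta$. Take $\ell=2\epsilon$, $f=J$ and $g=J'$. Then $x_1+\ell\in\Pi_\delta$ and $|\sigma^2-s^2|<8\epsilon$. Since $dx_1=s\,ds$, the form $B$ is holomorphic at $(p,q)$.

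Next let $(p,q)\in D_{i,5\epsilon}\times D_{j,5\epsilon}$. Take $\ell=6\epsilon$, so that all arguments stay within $21\epsilon$ of $u_i$ or $u_j$. Substitute $J=J_i+H_i$ in the first factor and $J=J_j+H_j$ in the second. The tail $I(x_1+\ell,x_2+\ell)$ and the term $H_i'\cdot H_j'$ give holomorphic functions of $(x_1,x_2)$. By \eqref{eq:sub}, the term $J_i'\cdot H_j'$ gives $s^{-1}$ times a holomorphic function of $(s,x_2)$. The term $H_i'\cdot J_j'$ is symmetric to it. By Lemma~\ref{lem:local}, the last term gives
\[
b_{ij}(s,t)-b_{ij}\big(\sqrt{s^2+2\ell},\sqrt{t^2+2\ell}\big).
\]
Both square roots have positive real part, so the subtracted function is holomorphic in $(x_1,x_2)$. Using \eqref{eq:partial}, we conclude that
\[
B=\Big(\frac{\delta_{ij}}{(s-t)^2}+st\sum(V^R)^{ij}_{kl}\phi_k(s)\phi_l(t)+t\,g_1(s,t^2)+s\,g_2(s^2,t)\Big)ds\,dt
\]
with $g_1,g_2$ holomorphic. This has the stated pole and odd--odd part.

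These regions, their mirror images and $\Pi_\epsilon^2$ cover $\Sigma_\epsilon^2$. The continuations agree on overlaps by the identity theorem, since each disc meets the comb in a connected set.
\end{proof}

\begin{lemma}\label{lem:W}
Suppose that a meromorphic function $J$ on a spectral curve has odd part $J_i$ at each $a_i$, and that $\D(B/dx_1dx_2)=-J'(p)\cdot J'(q)$. Then $W=R\Xi$ is given by $W_k=(-1)^{k+1}d(\partial_x^kJ)$. In particular $\Xi_0=-dJ$, and \eqref{eq:transl} holds.
\end{lemma}

\begin{proof}
Put $\xi_k=\Xi_k/dx$ and $\xi_{-1}=0$. The part of $B/dx_1dx_2$ which is odd in $p$ near $a_i$ is $\sum_k\phi_k(s)\xi^i_k(q)$. The coefficient of $\phi_{m-1}(s)$ in the assumed equation is $\xi_m+\xi_{m-1}'=-(-1)^mR_m^TJ'$. This says $(1+z\partial_x)\xi(z)=-R(z)^{-1}J'$, so $R\xi=-(1+z\partial_x)^{-1}J'$.
\end{proof}

The curve $(\Sigma_\epsilon,x,y,B)$ given by \eqref{eq:yJ} and \eqref{eq:B} proves Theorem~\ref{thm:A} for distinct $u_i$. The remaining case is in Appendix~\ref{app}.

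\section{Families of spectral curves}\label{sec:families}

\subsection{Gevrey calibrations}
Let $u^0=u(v_0)$.

\begin{lemma}\label{lem:gevrey}
Let $R$ solve \eqref{eq:cal}, and suppose that the diagonal of $R(u^0,z)$ is Gevrey. Then $R$ is Gevrey, uniformly near $u^0$.
\end{lemma}

\begin{proof}
Take a polydisc $|u-u^0|<r\le1$ on which $\Gamma$ is bounded. We use Nagumo's norms $\|f\|_m=\sup(r-|u-u^0|)^m|f(u)|$. They satisfy $\|f\|_{m+1}\le\|f\|_m$ and, by Cauchy's estimate, $\|\partial_kf\|_{m+1}\le3(m+1)\|f\|_m$. Equation \eqref{eq:cal} gives
\[
(R_{m+1})_{ij}=(\partial_iR_m+\Gamma_iR_m)_{ij}\quad(i\ne j),\qquad d(R_{m+1})_{ii}=-\sum_{a\ne i}\Gamma_{ia}(R_{m+1})_{ai}.
\]
Integrating the second equation radially from $u^0$, we obtain
\[
\|R_{m+1}\|_{m+1}\le C(m+1)\|R_m\|_m+|\operatorname{diag}R_{m+1}(u^0)|.
\]
After enlarging $C$, induction gives $\|R_m\|_m\le(m+1)C^mm!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
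The vacuum \eqref{eq:vac} is locally uniformly Gevrey by Cauchy's estimates. Let $R$ be any calibration and let $\Delta(z)$ be the diagonal of $R(u^0,z)$. Then $\tilde R=R\Delta^{-1}$ solves \eqref{eq:cal} and has diagonal $\Id$ at $u^0$, so it is Gevrey. The series $\Omega=\tilde R(-z)^T\tilde R(z)=(\Delta(-z)\Delta(z))^{-1}$ is independent of $u$, diagonal, even and Gevrey. Holomorphic functions of Gevrey series are Gevrey, so $\tilde R\,\Omega^{-1/2}$ is a Gevrey calibration.
\end{proof}

\subsection{Local families}
Call a vector function $A(u,x)$ \emph{flat} if $\partial_kA=-E_kA'-\Gamma_kA$ for all $k$. A flat function on a connected domain is determined by its restriction to $u=u^0$. Since $\Gamma_k$ is skew-symmetric, two flat functions satisfy
\begin{equation}\label{eq:pair}
\partial_k\big(A(x_1)\cdot\tilde A(x_2)\big)=-\D\big(A^k(x_1)\tilde A^k(x_2)\big),
\end{equation}
where the superscript denotes the $k$th component.

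\begin{lemma}\label{lem:flat}
The functions $J_i$ are flat, and $\partial_kY_i=-h_kJ_i^k$.
\end{lemma}

\begin{proof}
We have $\partial_k\phi_m(s_i)=-\delta_{ik}\phi_{m-1}(s_i)$, so flatness of $J_i$ is a restatement of \eqref{eq:cal}. Consider the vector-valued one-form $\gamma=z\nabla\upsilon-dU(\upsilon-h)$. It is killed by $z\nabla-dU\wedge$, because the deformed connection is flat and $\nabla$ is torsion-free. By \eqref{eq:vac}, $\gamma(e)=0$. Evaluating on $(e,\partial_k)$ gives $\gamma(\partial_k)=z\nabla_e(\gamma(\partial_k))$, so $\gamma=0$ order by order in $z$. For $\hat y=R^{-1}\upsilon$ this reads $z\,d\hat y=dU\hat y-R(-z)^TdU\,h$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
By Lemma~\ref{lem:gevrey}, we can choose $\delta$ as in Subsection~\ref{subsec:comb} uniformly for $|u-u^0|<r=\delta/100$. Let $y^0,J^0$ be the functions \eqref{eq:yJ} at $u^0$. Let $T=\sum T_m(u)z^{-m}$ solve $dT=(z^{-1}dU-\Gamma)T$ with $T(u^0)=\Id$. Gronwall's inequality gives $|T|\le Ce^{r/|z|}$, hence $|T_m|\le C(er)^m/m!$. Thus $\hat T=\sum T_m(-\partial_x)^m$ acts on holomorphic functions of $x$ with a loss of $3r$ in the domain, and it produces flat functions. Put
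\[
J=\hat TJ^0,\qquad y=y^0-\int_{u^0}^u\sum_kh_kJ^k\,du_k .
\]
The integrand is the one-form dual to $J$. It is closed because $\nabla J$ is a symmetric tensor for flat $J$.

On the set $\re(x-u_i^0)>3r$, $|x-u_i^0|<\delta-3r$, Lemma~\ref{lem:flat} and uniqueness give $\hat TJ_i(u^0)=J_i(u)$. There we therefore have
\[
J-J_i=\hat TH_i,\qquad y-Y_i=y^0-Y_i(u^0)-\int_{u^0}^u\sum_kh_k(\hat TH_i)^k\,du_k .
\]
The right sides are holomorphic in $x$ on the whole disc $|x-u_i^0|<\delta-3r$. Hence $J$ extends to an adapted function on $\Sigma_{\delta/2}(u)$, and $y$ extends with odd parts $Y_i$. Define $B$ by \eqref{eq:B}. It depends holomorphically on $u$, and Proposition~\ref{prop:B} and Lemma~\ref{lem:W} apply. By \eqref{eq:pair}, $\partial_kB=dJ^k(p)\,dJ^k(q)$. Since $\Xi_0=-dJ$, this proves \eqref{eq:rauch}.
\end{proof}

\subsection{The second structure equation}
From now on $M$ is conformal with flat unit and $R$ is homogeneous. Put $c=x_1-x_2$ and
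\begin{equation}\label{eq:M}
L=(x-U)\partial_x-\Theta+\tfrac12,\qquad \M=c\,\Theta+\tfrac12(x_1+x_2)-U .
\end{equation}
Then $\partial_x^\nu L=(L+\nu)\partial_x^\nu$. From $\Theta=[U,R_1]$ we get $\nabla_kU=E_k+[\Theta,E_k]$. It follows that $L$ commutes with the operators $\nabla_k+E_k\partial_x$ which define flatness.

\begin{lemma}\label{lem:fuchs}
At any semisimple point, $R$ is Gevrey and $LJ_i=0$. Let $\nu\ge0$ be an integer. Near a canonical value $u$, every solution of $(L+\nu)A=0$ is a holomorphic solution plus a linear combination of the $\partial_x^\nu J_i$ with $u_i=u$. An entire solution is a polynomial, and if it is nonzero its degree plus $\nu+\frac12$ is an eigenvalue of $\Theta$.
\end{lemma}

\begin{proof}
Since $(x-u_i)\phi_{m-1}=(m-\frac12)\phi_m$, equation \eqref{eq:hom} says that $LJ_i=0$ formally. The system is Fuchsian, so $J_i$ converges and $R$ is Gevrey. We have $\Theta_{ij}=0$ when $u_i=u_j$. The residue at $u$ is therefore diagonalizable with eigenvalues $0$ and $-\nu-\frac12$, the latter of multiplicity $\#\{i:u_i=u\}$. This gives the local description. The last assertion follows from moderate growth at infinity and the leading coefficient of the equation.
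\end{proof}

\begin{lemma}\label{lem:identity}
For vector functions $A_1(x_1)$, $A_2(x_2)$ and a diagonal matrix $\Delta$,
\begin{multline*}
A_1'^T\Delta\M A_2+A_1^T\M\Delta A_2'+A_1^T(\Delta+[\Theta,\Delta])A_2\\
=-c^2A_1'^T\Delta A_2'+(A_1-cA_1')^T\Delta\,LA_2+(LA_1)^T\Delta(A_2+cA_2').
\end{multline*}
For $\Delta=\Id$ the left side is $\D(A_1^T\M A_2)$. For $\Delta=E_k$ and flat $A_1,A_2$ it is $-\partial_k(A_1^T\M A_2)$.
\end{lemma}

\begin{proof}
Substitute
\begin{align*}
\M A_2&=c\big((x_2-U)A_2'-LA_2\big)+(x_1-U)A_2,\\
\M^TA_1&=-c\big((x_1-U)A_1'-LA_1\big)+(x_2-U)A_1 .
\end{align*}
In the two terms without a factor $c$, replace $(x-U)A'$ by $(\Theta-\frac12)A+LA$. The terms $A_1^T(\cdots)A_2$ cancel, and the identity remains. The last two assertions follow from $\D\M=\Id$ and $\nabla_k\M=-E_k-[\Theta,E_k]$.
\end{proof}

\subsection{The global family}
\begin{proof}[Proof of Theorem~\ref{thm:B}(c)]
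Let $\tilde M$ be the universal cover of the tame semisimple locus, with a base point $v_1$. The configuration space of $N$ points in $\C$ is aspherical. Hence there is a continuous family of homeomorphisms $\chi_v$ of $\C$, $v\in\tilde M$, with $\chi_{v_1}=\mathrm{id}$ and $\chi_v(u_i(v_1))=u_i(v)$. Transport the surface $\Sigma_\delta$ at $v_1$ by $\chi_v$. The resulting discs $\Sigma_v$ form a simply connected open subset $\mathcal S$ of the manifold $\{s_i^2=2(x-u_i(v))\}$. On each fibre, $x(p)=x(q)$ still forces $q=p$ or $q=\sigma_ip$.

\emph{The functions $J$ and $y$.}
Choose an integer $\nu\geq1$ larger than the real parts of all eigenvalues of $\Theta$. At $v_1$, send a solution of $(L+\nu)K=0$ on $\Pi_\delta$ to its $N$ coefficients along the $\partial_x^\nu J_i$. An element of the kernel is entire, hence zero by Lemma~\ref{lem:fuchs}. So there is a solution $J^{(\nu)}$ with all coefficients equal to $1$. Extend it to a flat solution. Its monodromy around $x=u_i$ has order two, so it is single-valued on $\mathcal S$. The difference $J^{(\nu)}-\partial_x^\nu J_i$ remains even, and is thus a holomorphic function of $(v,x)$ near $a_i$.

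For flat $A$, the form $(dx-dU)A$ is $\nabla$-closed, and its primitives are the flat functions with $x$-derivative $A$. Integrating repeatedly on $\mathcal S$, we obtain flat functions $J^{(m)}$, $m\le\nu$, with $\partial_xJ^{(m-1)}=J^{(m)}$. Near $a_i$, the function $J^{(m)}$ differs from $\sum_n(-1)^nR_nf_i\phi_{n-m}$ by a holomorphic function of $(v,x)$. Put
\[
J=J^{(0)},\qquad y=h\cdot J^{(-1)},\qquad \Psi=LJ .
\]
Then $y$ has odd parts $Y_i$, and $\partial_ky=-h_kJ^k$. The function $\Psi$ is flat. It is a polynomial in $x$, because $\partial_x^\nu\Psi=(L+\nu)J^{(\nu)}=0$.

\emph{The bidifferential.}
Define, with a finite sum,
\begin{align*}
\mathcal Q(p,q)&=\sum_{m\ge0}(-1)^m\big(J^{(-m-1)}(p)-cJ^{(-m)}(p)\big)\cdot\partial_x^m\Psi(x_2),\\
\mathcal N(p,q)&=J(p)^T\M J(q)-\mathcal Q(p,q)-\mathcal Q(q,p).
\end{align*}
By \eqref{eq:pair}, $\partial_k\mathcal Q(p,q)$ telescopes to $-(J-cJ')^k(p)\Psi^k(x_2)$. Also $\D+\sum\partial_k$ kills $\M$ and all flat functions. Lemma~\ref{lem:identity} now gives
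\begin{equation}\label{eq:N}
\partial_k\mathcal N=c^2J'^k(p)J'^k(q),\qquad \D\mathcal N=-c^2J'(p)\cdot J'(q).
\end{equation}
By Lemma~\ref{lem:local}, the odd--odd parts of $\mathcal N/c^2$ are the $\beta_{ij}$.

By \eqref{eq:N}, $\mathcal N$ equals a constant $\kappa_0$ on the diagonal and a constant $\kappa_i$ on $\{q=\sigma_ip\}$. The derivative $(\partial_{x_1}-\partial_{x_2})\mathcal N$ is also constant on each of these loci. It changes sign when $p$ and $q$ are exchanged, so it vanishes there. On the diagonal near $a_i$, the odd--odd part of $\mathcal N$ is $(\kappa_0-\kappa_i)/2$, while $c^2\beta_{ii}=\frac12$. Hence $\kappa_i=\kappa_0-1$. Put
\[
B=(\mathcal N-\kappa_0+1)\,\frac{dx_1dx_2}{c^2}.
\]
The numerator is $1+O(c^2)$ along the diagonal and $O(c^2)$ along $q=\sigma_ip$. Its simple poles at the $a_i$ are cancelled by $dx_1dx_2$. By Hartogs' theorem at the points $(a_i,a_i)$, the only pole of $B$ is the normalized diagonal one. Equation \eqref{eq:N} and Lemma~\ref{lem:W} give \eqref{eq:transl} and \eqref{eq:rauch}.
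\end{proof}

\section{Parabolic and compact spectral curves}\label{sec:parabolic}

\subsection{The Gram matrix}
Fix a semisimple point and a large real base point $x_*$. A \emph{distinguished system} consists of simple paths from $x_*$ to the distinct canonical values which meet only at $x_*$. Choose a branch of each $J_i$ and continue it to $x_*$ along such a system. For solutions of $LA=0$ put
\[
(A,\tilde A)=4A^T(x-U)\tilde A,\qquad G_{ij}=(J_i,J_j),\qquad \mathcal V=\operatorname{span}(J_1,\dots,J_N).
\]
At tame points the following facts are contained in \cite{Du,XZ2}.

\begin{lemma}\label{lem:gram}
The pairing is independent of $x$, and of the point of $M$ for flat solutions. Moreover
\begin{equation}\label{eq:kernel}
A(x_1)^T\M\tilde A(x_2)=\tfrac14(A,\tilde A)+O(c^2),\qquad \beta_{ij}=c^{-2}J_i(x_1)^T\M J_j(x_2).
\end{equation}
Near a canonical value $u$, the function $A-\frac12\sum_{u_i=u}(A,J_i)J_i$ is holomorphic. The monodromy around $u$ is therefore
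\begin{equation}\label{eq:refl}
A\longmapsto A-\sum_{u_i=u}(A,J_i)J_i .
\end{equation}
\end{lemma}

\begin{proof}
Constancy is Lemma~\ref{lem:identity} at $c=0$. The $x_2$-derivative of $A^T\M\tilde A$ at $c=0$ is $A^TL\tilde A=0$, which gives the first formula. The second follows from Lemmas~\ref{lem:identity} and \ref{lem:local}. The expansion $J_i=f_i/s_i+O(s_i)$ gives $(J_i,J_j)=2\delta_{ij}$ when $u_i=u_j$. The pairing of $J_i$ with a solution holomorphic at $u_i$ is constant and odd, hence zero. Lemma~\ref{lem:fuchs} gives the rest.
\end{proof}

\subsection{Lifting paths}
We use two standard facts \cite[Chapter~IV]{AS}. A connected surface is parabolic if and only if every compact set $K$ admits smooth compactly supported functions, equal to $1$ on $K$, with arbitrarily small Dirichlet integral. Removing a closed discrete set preserves this property.

Let $\Sigma$ be parabolic, and let $\Sigma^*$ be the complement of the zeros and poles of $dx$, with the flat metric $|dx|^2$. A \emph{lift} of a path in $\C$ is a path in $\Sigma^*$ along which $dx$ has the same pullback. The next lemma is a variant of the Gross star theorem which allows $x$ to be multivalued.

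\begin{lemma}\label{lem:lift}
A polygonal path in $\C$ can be lifted starting from almost every point of $\Sigma^*$.
\end{lemma}

\begin{proof}
It suffices to treat a segment with displacement $w$. Let $\varphi_\tau$ be the local flow on $\Sigma^*$ with $\dot x=w$. It is injective and preserves area. Let $K$ be compact, and let $K'\subset K$ consist of the points whose trajectory is not defined on all of $[0,1]$. Such a trajectory leaves every compact set. If $\chi$ has compact support and equals $1$ on $K$, the Cauchy--Schwarz inequality gives
\[
1\le|w|^2\int|\nabla\chi|^2(\varphi_\tau p)\,d\tau\qquad(p\in K'),
\]
where the integral runs over the forward lifetime of $p$. Integration over $K'$ gives $\operatorname{area}K'\le|w|^2\int_{\Sigma^*}|\nabla\chi|^2$. The right side can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}: necessity}
Suppose that a parabolic curve realizes the theory. Put $b=B/dx_1dx_2$ and $\xi=-\Xi_0/dx$. For $x$ near $u_i$, let $p_i^\pm(x)$ be the points near $a_i$ with $s_i=\pm\sqrt{2(x-u_i)}$.

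A \emph{triple} $(A,p^+,p^-)$ is a simultaneous analytic continuation of some $(J_i,p_i^+,p_i^-)$ along a path in $\C\setminus\{u_1,\dots,u_N\}$, with $p^\pm$ taking values in $\Sigma^*$. We always have $p^+(x)\ne p^-(x)$, since lifts are unique. Any two triples $(A,p^\pm)$ and $(\tilde A,q^\pm)$ satisfy
\begin{gather}
b(p^+,q^+)-b(p^+,q^-)-b(p^-,q^+)+b(p^-,q^-)=\frac{4A(x_1)^T\M\tilde A(x_2)}{(x_1-x_2)^2},\label{eq:four}\\
\xi(p^+)-\xi(p^-)=2A'.\label{eq:two}
\end{gather}
Indeed, near the critical points these identities follow from $V^B=V^R$ and \eqref{eq:kernel}, and they persist under continuation.

\emph{The Gram matrix.}
Take the distinguished paths to be polygonal and translate them by a small generic constant. By Lemma~\ref{lem:lift} we obtain triples $(J_i,p_i^\pm)$ over one common point near $x_*$. The only pole of $b$ is on the diagonal. Comparing double poles in \eqref{eq:four} gives
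\[
G_{ij}=\alpha_i\cdot\alpha_j,\qquad \alpha_i=[p_i^+]-[p_i^-],
\]
where distinct points of $\Sigma$ are treated as orthonormal vectors. The $\alpha_i$ are thus the edges of an oriented graph. They are real vectors, so $G\lambda=0$ implies $\sum\lambda_i\alpha_i=0$. By \eqref{eq:two}, it then implies $\sum\lambda_iJ_i'=0$.

\emph{Exactness and connectedness.}
Take $x'$ near $u_i$ and $x''$ near $u_j$. Let $\gamma$ be any polygonal path in $\Sigma^*$ from $p_i^+(x')$ to $p_j^+(x'')$, and develop it into $\C$ starting at $x'$. For almost every small $\zeta$, the translate of the developed path by $\zeta$ avoids the canonical values and lifts from both points $p_i^\pm(x'+\zeta)$. We get a triple $(A,p^\pm)$, with $A$ a branch of $J_i$, such that
\[
p^+(x_1)=p_j^+(x_2),\qquad x_1=x'+\zeta+\int_\gamma dx,\qquad x_2=x''+\zeta .
\]
Apply \eqref{eq:four} to this triple and $(J_j,p_j^\pm)$ near $(x_1,x_2)$. The two terms with a minus sign are regular, so the left side has a double pole with coefficient $1$ or $2$. Hence $x_1=x_2$ and $(A,J_j)\ne0$.

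The first conclusion says that $\int_\gamma dx=x''-x'$ for every $\gamma$, which proves (c). If the graph were disconnected, \eqref{eq:refl} would make all branches of $J_i$ and $J_j$ orthogonal for edges $i,j$ in different components. The second conclusion excludes this, so $G$ is graphic.

\emph{Boundedness.}
If $\Sigma$ is compact, then $x$ is meromorphic by (c), and triples continue along all paths. The form $\Xi_0$ is holomorphic at the poles of $x$. Integrating \eqref{eq:two} shows that each $J_i$ has a finite limit as $x\to+\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:C}: sufficiency}
Let $G_{ij}=\alpha_i\cdot\alpha_j$, where the roots $\alpha_i=\varepsilon_{i^+}-\varepsilon_{i^-}$ span the sum-zero hyperplane $\C^m_0\subset\C^m$. Assume that $\mathcal V_0=\{\sum\lambda_iJ_i:G\lambda=0\}$ consists of constant vectors.

If $u_i=u_j$ and $i\ne j$, then $G_{ij}=0$, so the transpositions $(i^+\,i^-)$ and $(j^+\,j^-)$ are disjoint. Let $x\colon\Sigma\to\C$ be the $m$-sheeted cover whose monodromy around $u$ is $\prod_{u_i=u}(i^+\,i^-)$. It is connected and has $N$ simple critical points $a_i$.

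The map $\iota\colon\C^m_0\to\mathcal V/\mathcal V_0$, $\alpha_i\mapsto J_i$, is a well-defined isometry. By \eqref{eq:refl} it commutes with monodromy. On the sheet $a$ put
\[
J=2\iota\Big(\varepsilon_a-\frac1m\sum_b\varepsilon_b\Big).
\]
This defines a function on $\Sigma$ modulo $\mathcal V_0$, and $\frac12(J,J_i)=\varepsilon_a\cdot\alpha_i$ on the sheet $a$. By Lemma~\ref{lem:gram}, $J$ is holomorphic away from the $a_i$, and $J-J_i$ is holomorphic and even at $a_i$.

For $A_0\in\mathcal V_0$ we have $(\Theta-\frac12)A_0=0$. Hence $\M A_0=(x_1-U)A_0$, and $A^T\M A_0=\frac14(A,A_0)=0$ for all $A\in\mathcal V$. Therefore
\[
B=\Big(\frac1m+J(p)^T\M J(q)\Big)\frac{dx_1dx_2}{(x_1-x_2)^2}
\]
is single-valued and symmetric. By \eqref{eq:kernel}, on the sheets $a,b$ the bracket equals $\delta_{ab}+O(c^2)$. The poles of $J$ are cancelled by $dx$. Hartogs' theorem handles the finitely many points where $x_1=x_2$ is a canonical value. Thus $B$ has only the normalized diagonal pole, and its odd--odd parts are the $\beta_{ij}$ by \eqref{eq:kernel}. With the germs $y=Y_i$, this proves (a).

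Now suppose that $G$ is graphic and the $J_i$ are bounded. Elements of $\mathcal V_0$ are entire by Lemma~\ref{lem:gram}, so they are bounded polynomials, hence constant. The construction above therefore applies. Let $\zeta$ be a local coordinate at a point at infinity of the compactification $\bar\Sigma$. The form $dJ$ is meromorphic there, by moderate growth, and $J$ is bounded along a ray. So $J$ is holomorphic in $\zeta$, and $(\Theta-\frac12)J=(x-U)J'=O(\zeta)$. For fixed $q$ this gives
\[
\M^TJ(p)=-c(\Theta-\tfrac12)J(p)+(x_2-U)J(p)=O(x_1\zeta).
\]
Hence $B=O(\zeta)\,dx_1/x_1$ is regular at $\zeta=0$. By Hartogs' theorem, $B$ extends to $\bar\Sigma^2$ with only its diagonal pole. This proves (b). \qed

\begin{remark}
The two criteria differ. For $N=2$ and charge $d$, the monodromy at infinity gives $G_{12}^2=4\sin^2(\pi d/2)$. When $d=5/3$, the matrix $G$ is graphic and invertible, but the periods grow like $x^{1/3}$. This theory has an affine spectral curve and no compact connected one.
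\end{remark}

\section{Spectral curves of projective varieties}\label{sec:varieties}

Let $n=\dim X$ and $H=H^{\rm ev}(X,\C)$. Let $M\subset H$ be the open domain of absolute convergence of the genus-zero potential, with Novikov variables equal to $1$. It is connected. For $D\in H^2(X,\mathbb Z)$, translation by $2\pi\ii D$ is an automorphism of $M$, by the divisor equation. We work in the flat frame, where $\theta=\frac n2-k$ on $H^{2k}$. Put $\rho=c_1(X)$, and let cohomology classes act by cup product.

The two-point descendants give a fundamental solution $S(t,z)=\Id+\sum_{k\ge1} S_k(t)z^{-k}$ with the standard properties \cite{Gi2,Ir}
\begin{equation}\label{eq:S}
\begin{gathered}
z\,dS=dt\circ S,\qquad z\partial_zS=[\theta,S]-z^{-1}\big((E\circ)S-S\rho\big),\\
S(t+2\pi\ii D,z)=S(t,z)e^{2\pi\ii D/z}.
\end{gathered}
\end{equation}
We will show that the symmetries in the last line are incompatible with the positivity of $G$. No form of Dubrovin's conjecture is used.

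\subsection{Periods at infinity}
Let $L_0=(x-\rho)\partial_x-\theta+\frac12$, and let $\mathcal H_\nu$ be the space of solutions of $(L_0+\nu)A=0$ for $x>0$. For $D\in H^2$, the nilpotent operator $D\partial_x$ commutes with $L_0$. Write $A=x^{\theta-\nu-1/2}g$. The equation says that $x\partial_x$ acts on $g$ as $\rho\partial_x$ acts on $A$. Hence $g$ is a polynomial in $\log x$, and the monodromy at infinity on $\mathcal H_\nu$ is
\[
T_\infty=(-1)^{n+1}e^{2\pi\ii\rho\partial_x}.
\]
For either parity of $n$ we conclude that
\begin{equation}\label{eq:image}
\rho\partial_x\mathcal H_\nu\subset(T_\infty-1)\mathcal H_\nu .
\end{equation}

The operator $\hat S(t)=\sum_{k\geq0} S_k(t)(-\partial_x)^k$ is an automorphism of $H\otimes\C((x^{-1/2}))[\log x]$, and \eqref{eq:S} gives $L\hat S=\hat SL_0$. Formal solutions converge at a Fuchsian singularity. So $\hat S(t)$ identifies $\mathcal H_\nu$ with the solutions of $(L+\nu)A=0$ for $x\gg0$. It commutes with $\partial_x$ and with the monodromy at infinity, and it produces flat solutions. We use this identification below.

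\subsection{Proof of Theorem~\ref{thm:D}}
Suppose that there is a parabolic spectral curve at $v$. By Theorem~\ref{thm:C}, $G$ is real and positive semidefinite there.

For a semisimple point $t$, let $\mathcal V_{\mathbb R}(t)\subset\mathcal H_0$ be the real span of all branches of all $J_i$. If $G$ is real, then by \eqref{eq:refl} this space is spanned by the periods of one distinguished system. Thus $G$ is real and positive semidefinite for one system if and only if the pairing on $\mathcal V_{\mathbb R}(t)$ is. Near any semisimple point the $J_i$ are flat, by Lemmas~\ref{lem:gevrey} and \ref{lem:flat}. They remain the periods of a distinguished system: if a multiple canonical value splits, one splits its path inside the common disc of convergence. The property of $G$ is therefore open and closed in the semisimple locus, which is connected. So it holds everywhere on this locus, and $\mathcal V_{\mathbb R}\subset\mathcal H_0$ and its pairing do not depend on $t$.

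Compare the points $t$ and $t+2\pi\ii D$, which have the same periods. By \eqref{eq:S}, $e^{-2\pi\ii D\partial_x}$ is an isometry of $\mathcal V_{\mathbb R}$. A unipotent isometry of a positive definite space is trivial, so $e^{-2\pi\ii D\partial_x}-1$ maps $\mathcal V_{\mathbb R}$ into its radical. By Lemmas~\ref{lem:gram} and \ref{lem:fuchs}, the radical consists of polynomials of degree less than $n$. Hence $e^{-2\pi\ii D\partial_x}$ is the identity on $\partial_x^n\mathcal V\subset\mathcal H_n$, and $D\partial_x$ vanishes there.

By Lemma~\ref{lem:fuchs}, every local monodromy acts trivially on $\mathcal H_n/\partial_x^n\mathcal V$. So does their product $T_\infty$. Together with \eqref{eq:image}, this gives $D\rho\,\partial_x^2A=0$ for all $A\in\mathcal H_n$. Choose $A$ with $H^0$-component $x^{-(n+1)/2}$ and take the component in $H^4$. We obtain
\[
D\cup c_1(X)=0\qquad\text{for all }D\in H^2(X,\C).
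\]
Since $n\ge2$, Poincar\'e duality and the hard Lefschetz theorem give $c_1(X)=0$ in $H$. The dimension axiom then gives $H^{2a}\circ H^{2b}\subset\bigoplus_{k\ge a+b}H^{2k}$ at every point of $M$. Thus $H^{>0}$ is a nonzero nilpotent ideal, which contradicts semisimplicity. \qed

\section{Conclusions and outlook}\label{sec:outlook}

The existence of a connected spectral curve is a growth condition on the Givental--Teleman data and nothing more. In the conformal case, the existence of a parabolic one is instead a rigid condition on the monodromy, which forces a root system of type $A$.

Three questions are not settled here. We obtain \eqref{eq:transl} on a disc only for distinct critical values. This loses nothing without an Euler field, since the $u_i$ can then be shifted. Our families are global only in the conformal case. Finally, Theorem~\ref{thm:C} relies on the Fuchsian equation $LJ_i=0$. Lemma~\ref{lem:lift} does not, and it may help to classify the parabolic spectral curves of equivariant theories, where $x$ is typically multivalued.

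\appendix
\section{Coincident critical values}\label{app}

We complete the proof that (ii) implies (iii) in Theorem~\ref{thm:A}. Let $u\in\C^N$ be arbitrary. Following \cite[Appendix~A]{XZ2}, choose distinct points $w_i$ and a polynomial $\varpi$ with $\varpi(w_i)=u_i$ and $\partial_w\varpi(w_i)=1$. Build $\Sigma_\delta$ over the $w$-plane, with $r_i=\sqrt{2(w-w_i)}$. For a generic direction of the teeth, large $\Lambda$ and small $\delta$, it avoids the critical points of $\varpi$. Then $x=\varpi(w)$ has exactly the simple critical points $a_i$, with $x(a_i)=u_i$. The coordinate $s_i=r_i+O(r_i^3)$ is an odd function of $r_i$, so both coordinates define the same parity.

Let $B^0=d\zeta(p)d\zeta(q)/(\zeta(p)-\zeta(q))^2$ for a uniformizing coordinate $\zeta$. Near $(a_i,a_j)$, subtract from $\beta_{ij}\,dx_1dx_2$ the part of $B^0$ which is anti-invariant in both variables. The poles cancel, so the difference is $d_pd_qH_{ij}$ for a unique holomorphic germ $H_{ij}(r,r')$ which is odd in each variable. By uniqueness, $H_{ij}(r,r')=H_{ji}(r',r)$. Shrink $\delta$ so that the $H_{ij}$ and the $Y_i(s_i(r))$ converge for $|r|^2,|r'|^2\le4\delta$, and put
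\[
y=\sum_i\mathcal C[Y_i\circ s_i](r_i),\qquad B=B^0+d_pd_q\sum_{i,j}\big((\mathcal C\otimes\mathcal C)H_{ij}\big)\big(r_i(p),r_j(q)\big).
\]
By the properties of $\mathcal C$ in Subsection~\ref{subsec:comb}, the correction to $B^0$ is symmetric and holomorphic on $\Sigma_\delta^2$. For the same reason, $y$ has odd parts $Y_i$ and $B/dx_1dx_2$ has odd--odd parts $\beta_{ij}$. Hence $(\Sigma_\delta,x,y,B)$ is a disc curve which realizes $(R,\upsilon)$. \qed

\begin{thebibliography}{99}
\bibitem{AS} L.~Ahlfors and L.~Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.
\bibitem{BM} B.~Bakalov and T.~Milanov, \emph{$\mathcal W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. 149 (2013).
\bibitem{BEG} G.~Borot, B.~Eynard and A.~Giacchetto, \emph{The factorial growth of topological recursion}, arXiv:2409.17838.
\bibitem{Du} B.~Dubrovin, \emph{Painlev\'e transcendents and two-dimensional topological field theory}, arXiv:math/9803107.
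\bibitem{DNOPS1} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov and S.~Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, arXiv:1509.06954.
\bibitem{DNOPS2} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov and S.~Shadrin, \emph{Primary invariants of Hurwitz Frobenius manifolds}, arXiv:1605.07644.
\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).
\bibitem{Ey} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).
\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).
\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000).
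\bibitem{GP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998).
\bibitem{Gi1} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).
\bibitem{Gi2} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem{Ir} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
\bibitem{KS} D.~Korotkin and V.~Shramchenko, \emph{Riemann--Hilbert problem for Hurwitz Frobenius manifolds: regular singularities}, arXiv:0909.0543.
\bibitem{Mi1} T.~Milanov, \emph{The Eynard--Orantin recursion for the total ancestor potential}, Duke Math. J. 163 (2014).
\bibitem{Mi2} T.~Milanov, \emph{Primitive forms and Frobenius structures on the Hurwitz spaces}, arXiv:1701.00393.
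\bibitem{Sh} V.~Shramchenko, \emph{Riemann--Hilbert problem associated to Frobenius manifold structures on Hurwitz spaces: irregular singularity}, arXiv:0707.0696.
\bibitem{Te} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\bibitem{XZ1} D.~Xiong and J.~Zhou, \emph{Eynard--Orantin topological recursion, moduli-space Virasoro constraints, and semisimple CohFTs}, arXiv:2610.24980.
\bibitem{XZ2} D.~Xiong and J.~Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.
\end{thebibliography}

\end{document}
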